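\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.1in, right=1.1in, top=1in, bottom=1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Gaussian tail comparison with constant one]{Gaussian tail comparison with constant one for sums of random vectors uniform on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Euclidean norm of a normalised weighted sum of independent random vectors uniform on $S^{d-1}$, $d\geq 2$, has tails below the Gaussian ones, with no constant factor, from the level $1+O(1/d)$ on. In high dimensions we find the exact threshold, $\sqrt{1+2/d}$, as well as the largest possible tail at every level.
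\end{abstract}

\maketitle

\subsection*{Introduction}

A tail bound for a sum of independent random variables is naturally measured against the Gaussian tail of the same variance. For weighted sums of random signs, Pinelis \cite{P94} showed that the ratio of the two tails is at most $2e^3/9\approx 4.46$. An inductive proof with a larger constant is due to Bobkov, G\"otze and Houdr\'e \cite{BGH}, and the optimal constant, about $3.18$, to Bentkus and Dzindzalieta \cite{BD}. Far from the origin the constant can be replaced with a factor tending to one (see \cite{P12}).

Let $\xi_1,\xi_2,\ldots$ be independent and uniform on the unit sphere $S^{d-1}$, let $G$ be a standard Gaussian vector in $\R^d$ and write $\|\cdot\|$ for the Euclidean norm. Confirming a conjecture of Oleszkiewicz, Nayar and Tkocz \cite{NT} proved that for all unit vectors $a\in\R^m$ and $t>0$,
\begin{equation}\label{eq:KO}\tag{KO}
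\p{\Big\|\sum_{i=1}^m a_i\xi_i\Big\|>t}\leq C\cdot\p{\|G\|>t\sqrt d}
\end{equation}
with $C=397$. Pinelis \cite{P16} lowered this to $C=2e^3/9$, which is the best published constant we know of. He used the theorem of Baernstein and Culverhouse \cite{BC} that $\E f(\sum a_i\xi_i)$ is Schur-concave in $(a_i^2)$ for bisubharmonic $f$.

In this note we show that soon after $t=1$ the tail itself is Schur-concave, so that \eqref{eq:KO} holds with $C=1$. By the central limit theorem, no smaller constant is possible for any $t$. We put $S_n=(\xi_1+\ldots+\xi_n)/\sqrt n$.

\begin{theorem}\label{thm:schur}
There is an absolute constant $\kappa_0$ such that for all $d\geq2$, $m\geq1$ and $t\geq\sqrt{1+\kappa_0/d}$, the left-hand side of \eqref{eq:KO} is a Schur-concave function of $(a_1^2,\ldots,a_m^2)$. In particular, for every unit vector $a\in\R^m$,
\begin{equation}\label{eq:main}
\p{\Big\|\sum_{i=1}^m a_i\xi_i\Big\|>t}\leq\p{\|S_m\|>t}\leq\p{\|G\|>t\sqrt d}.
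\end{equation}
\end{theorem}

In high dimensions we solve the extremal problem for every $t$ and determine the exact range of \eqref{eq:main}.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $d_0$ such that the following hold for $d\geq d_0$.
\begin{itemize}
\item[(a)] For every $m\geq1$ and every $t>0$,
\[
\max_{a\in S^{m-1}}\p{\Big\|\sum_{i=1}^m a_i\xi_i\Big\|>t}=\max_{1\leq n\leq m}\p{\|S_n\|>t}.
\]
\item[(b)] Both inequalities in \eqref{eq:main} hold for all $t\geq\sqrt{1+2/d}$. For each positive $t<\sqrt{1+2/d}$, the second one fails for some $m$.
\end{itemize}
\end{theorem}

As in \cite{NT}, the bounds pass to more general summands.

\begin{theorem}\label{thm:general}
The upper bounds on $\p{\|\sum a_i\xi_i\|>t}$ given in Theorems \ref{thm:schur} and \ref{thm:sharp} also hold for $\p{\|\sum a_iX_i\|>t}$, where the $X_i$ are any independent rotationally invariant random vectors in the unit ball of $\R^d$.
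\end{theorem}

Theorem \ref{thm:sharp} is a spherical counterpart of two conjectures on sums of random variables uniform on $[-1,1]$, both stated in the final remark of \cite{HTW}. One, attributed there to V.~Milman, is that tails are maximised when the nonzero weights are equal. The other, due to He, Tkocz and Wyczesany, is that the Gaussian comparison holds with constant one beyond a specific threshold. The radius $\sqrt{d+2}$ already appears in \cite[Lemma 3]{NT}, in a comparison of the Gaussian measures of centred and shifted balls.

\begin{remark*}
Part (b) is false without a restriction on the dimension. For $d=3$ the density of $\|\xi_1+\xi_2+\xi_3\|$ on $[1,3]$ is $r(3-r)/4$, so
\[
\p{\|S_3\|^2>5/3}=\tfrac{5\sqrt5-9}{12}=0.181\ldots>0.171\ldots=\p{\|G\|^2>5}.
\]
We do not know whether (a) holds for all $d\geq2$; the range left open is $d<d_0$, $1\leq t^2<1+\kappa_0/d$. We have not computed numerical values of $\kappa_0$ and $d_0$.
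\end{remark*}

\subsection*{Proofs}

We write the tail as a contour integral and find the signs of its derivatives in the weights by the saddle point method. For bounded $d$ this amounts to Cram\'er's exponential tilting (Lemma \ref{lm:fixed}). For large $d$ the main point is an estimate along a parabola which is uniform in all the parameters (Lemma \ref{lm:factor}). The window $1\leq t^2\leq1+\kappa_0/d$ requires second derivatives, and a separate argument when one weight dominates (Lemmas \ref{lm:dominant} and \ref{lm:window}).

From now on $c,C$ denote positive constants which may change from line to line. They, and the constants in $O(\cdot)$, are absolute unless we say otherwise. We put $p_i=a_i^2$, so that $\sum p_i=1$, and $T(p)=\p{\|\sum\sqrt{p_i}\xi_i\|>t}$. Let $\theta$ be distributed as a coordinate of $\xi_1$, let $\nu=d/2-1$ and
\begin{align*}
L(z)&=\E e^{z\theta}=\Gamma(\nu+1)(2/z)^\nu I_\nu(z)=\prod_{k\geq1}(1+z^2/j_k^2),\\
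N(z)&=\frac{2}{\Gamma(\nu+1)}(z/2)^{\nu+1}K_{\nu+1}(z),
\end{align*}
where $j_k>\nu$ are the positive zeros of $J_\nu$. We refer to \cite{W} for standard facts about Bessel functions. We have $N(0)=1$ and, for $\re z\geq0$,
\begin{equation}\label{eq:growth}
|L(z)|+|L'(z)|\leq C_d(1+|z|)^{-\frac{d-1}{2}}e^{\re z},\qquad |N(z)|\leq C_d(1+|z|)^{\frac{d-1}{2}}e^{-\re z}.
\end{equation}
For $z>0$ the bound on $L$ can be reversed, with another constant.

Our starting point is a version of Kluyver's formula.

\begin{lemma}\label{lm:inv}
If at least two of the $p_i$ are positive, then for every $\lambda>0$,
\[
T(p)=\frac{1}{\pi\ii}\int_{\lambda+\ii\R}\prod_iL(\sqrt{p_i}z)\,N(tz)\frac{\dd z}{z}.
\]
With $e^{vz^2/(2d)}$, $v>0$, in place of the product, the formula gives $\p{v\|G\|^2>dt^2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:growth} we can move the contour to the imaginary axis, indented at $0$. The indentation contributes $1$. Let $\varphi(r)$ be the value of the product (or of the exponential) at $z=\ii r$. Since $\im N(\ii r)=-\frac{\pi}{\Gamma(\nu+1)}(r/2)^{\nu+1}J_{\nu+1}(r)$ for $r>0$, we obtain
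\[
1-\frac{2}{\Gamma(\nu+1)}\int_0^\infty\varphi(r)(tr/2)^{\nu+1}J_{\nu+1}(tr)\frac{\dd r}{r}.
\]
The subtracted term is the probability of the ball of radius $t$, by Fourier inversion (see \cite[\S13.48]{W}).
\end{proof}

Suppose that $m>t^2\geq1+4/d$. Then $(m-1)(d-1)>2$, so \eqref{eq:growth} allows us to differentiate under the integral sign when all the $p_i$ are positive. This gives $(\partial_1-\partial_2)T=(p_2-p_1)D$, where
\begin{equation}\label{eq:D}
\begin{gathered}
D=\frac{1}{\pi\ii}\int_{\lambda+\ii\R}\prod_iL(\sqrt{p_i}z)\,N(tz)h(z)z^3\,\dd z,\\
h(z)=\sum_k\frac{1}{(j_k^2+p_1z^2)(j_k^2+p_2z^2)}.
\end{gathered}
\end{equation}
To control $h$ we shall use the inequality
\begin{equation}\label{eq:ratio}
\left|\frac{A+Bx^2}{A+B\zeta^2}-1\right|\leq(1+|\tau|)^2-1,\qquad \zeta=x(1+\ii\tau),\quad x,A,B>0,\quad\tau\in\R.
\end{equation}
It holds because the fraction is the product of the two numbers $\frac{x\pm\ii\sqrt{A/B}}{\zeta\pm\ii\sqrt{A/B}}$, each within $|\tau|$ of $1$.

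The following form of Laplace's method will be applied twice.

\begin{lemma}\label{lm:laplace}
Let $cV\leq\sigma^2\leq CV$. Suppose that a continuous function $\Phi\colon\R\to\mathbb C$ satisfies $|\Phi(\tau)|\leq C(1+\tau^2)^{-cV}$ for all $\tau$, and $\Phi(\tau)=\exp(-\sigma^2\tau^2/2+O(V|\tau|^3))$ for $|\tau|\leq c$. Then, for fixed $j,l\geq0$ and large $V$,
\begin{gather*}
\int|\tau|^j(1+|\tau|)^l|\Phi|\,\dd\tau=O(V^{-\frac{j+1}{2}}),\\
\int\Phi\,\dd\tau=\frac{\sqrt{2\pi}}{\sigma}+O(V^{-1}),\qquad\int\tau\Phi\,\dd\tau=O(V^{-3/2}).
\end{gather*}
The constants depend only on $j$, $l$ and those in the assumptions.
\end{lemma}
\begin{proof}
For the first bound substitute $\tau=u/\sqrt V$ and note that $(1+u^2/V)^{-cV}$ decreases in $V$. In the other two integrals the range $|\tau|>V^{-1/3}$ contributes less than any power of $1/V$, and on the remaining range $\Phi=e^{-\sigma^2\tau^2/2}(1+O(V|\tau|^3))$.
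\end{proof}

We can now treat each fixed dimension.

\begin{lemma}\label{lm:fixed}
For every $d\geq2$ there is $t_d\geq2$ such that $D>0$ whenever $\sum\sqrt{p_i}>t\geq t_d$.
\end{lemma}
\begin{proof}
In this proof constants depend on $d$. For $x\geq0$ let $\theta_x$ have the law of $\theta$ tilted by the density $e^{x\theta}/L(x)$, and let $W_x=\max(x,1)(1-\theta_x)$. For $x\geq1$ the density of $W_x$ is proportional to $e^{-w}\big(w(1-\frac{w}{2x})\big)^{(d-3)/2}$ on $(0,2x)$. Hence the densities of the $W_x$, completed by a gamma density at $x=\infty$, depend continuously on $x\in[0,\infty]$ in $L^1((1+w^3)\dd w)$. By compactness, uniformly in $x$, the variance of $W_x$ lies in $[c,C]$, its third moment is bounded, and $|\E e^{\ii\tau W_x}|$ stays away from $1$ on compact subsets of $\R\setminus\{0\}$. Moreover, $|\E e^{\ii\tau W_x}|\leq C|\tau|^{-1/2}$ by \eqref{eq:growth} and its reverse. Together these give
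\[
|\E e^{\ii\tau W_x}|\leq(1+\tau^2)^{-c},\qquad x\geq0,\ \tau\in\R.
\]

Since $\sum\sqrt{p_i}>t$, we can choose $\lambda$ so that $\sum\sqrt{p_i}\,\E\theta_{x_i}=t$, where $x_i=\lambda\sqrt{p_i}$. Put $V=\sum\min(x_i^2,1)$. The derivative of $\E\theta_x$ is $\operatorname{Var}\theta_x\leq1$, so $\E\theta_x\leq\min(x,1)$, and the Cauchy-Schwarz inequality yields $V\geq t^2$. For $z=\lambda(1+\ii\tau)$ the function
\[
\Phi(\tau)=e^{-\ii\tau t\lambda}\prod_i\frac{L(\sqrt{p_i}z)}{L(x_i)}
\]
is the characteristic function of a sum of independent variables $\min(x_i,1)(\E W_{x_i}-W_{x_i})$. Taylor's formula and the inequality $1+x^2\tau^2\geq(1+\tau^2)^{x^2}$, $0\leq x\leq1$, show that it satisfies the assumptions of Lemma \ref{lm:laplace}. Now $D$ is a positive multiple of $\int\Phi A\,\dd\tau$, where
\[
A(\tau)=(1+\ii\tau)^3\,\frac{h(z)}{h(\lambda)}\,\frac{e^{tz}N(tz)}{e^{t\lambda}N(t\lambda)}.
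\]
The function $e^zN(z)$ is a constant multiple of $\int_0^\infty e^{-w}(w(w+2z))^{(d-1)/2}\dd w$, so the last fraction is an average of numbers $(1+\ii\tau')^{(d-1)/2}$ with $|\tau'|\leq|\tau|$. With \eqref{eq:ratio} this gives $|A-1|\leq C|\tau|(1+|\tau|)^C$. Thus $\int\Phi A\,\dd\tau\geq cV^{-1/2}-CV^{-1}$, which is positive for large $t$.
\end{proof}

In the remaining lemmas $d$ exceeds a sufficiently large absolute constant and $t\geq1$. We rescale, putting $\gamma_k=\nu^2/j_k^2\in(0,1)$ and
\[
M(s)=L(\nu\sqrt s)=\prod_k(1+\gamma_ks),\qquad\psi(\zeta)=\zeta-1-\log\frac{1+\zeta}{2}.
\]
Roots are principal and $\log M(s)=\sum_k\log(1+\gamma_ks)$. The variables $s$ and $\zeta$ are always related by $s=\zeta^2-1$. The next lemma is Debye's classical approximation (see \cite[Ch.~10, \S7]{O}). We recall the argument in order to check uniformity in our domains.

\begin{lemma}\label{lm:debye}
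We have
\begin{align*}
\eta(\zeta)&:=\log M(s)-\nu\psi(\zeta)=-\tfrac12\log\zeta+O(1/\nu),&&\re\zeta\geq1/10,\\
Q(\zeta)&:=\frac{2\zeta}{1+\zeta}M(s)N(\nu\sqrt s)=1+O(1/\nu),&&\re\zeta\geq1.
\end{align*}
\end{lemma}
\begin{proof}
We can assume that $\im\zeta>0$. Let $z=\nu\sqrt s$ and $\mu=\zeta+\frac12\log\frac{\zeta-1}{\zeta+1}$, so that $z\partial_z=\zeta\partial_\mu$. By Bessel's equation, $\zeta^{1/2}I_\nu(z)$ and $\zeta^{1/2}K_\nu(z)$ solve
\[
W_{\mu\mu}=(\nu^2+\phi)W,\qquad\text{where}\quad\phi\,\dd\mu=\frac{5-\zeta^2}{4\zeta^4}\,\dd\zeta.
\]
Take a path along which $\pm\re\mu$ increases from $-\infty$ and $\int|\phi\,\dd\mu|\leq C$. Iterating the Volterra equation
\[
w(\mu)=1\pm\frac{1}{2\nu}\int^\mu\big(1-e^{\pm2\nu(v-\mu)}\big)\phi(v)w(v)\,\dd v
\]
produces a solution $W=e^{\pm\nu\mu}w$ with $w=1+O(1/\nu)$ and $w_\mu=O(1)$.

For the upper sign, go in the $\zeta$-plane from $1$ along the real axis and then vertically. The solution vanishes at $z=0$, so it is a multiple of $\zeta^{1/2}I_\nu(z)$. Since $M(0)=1$, this gives the first formula. For the lower sign and $\re\zeta\geq1$, come horizontally from $+\infty$; on this path $\re(\dd\mu/\dd\zeta)\geq3/4$. The solution is now a multiple of $\zeta^{1/2}K_\nu(z)$. Therefore $zI_\nu'/I_\nu$ and $-zK_\nu'/K_\nu$ are both $\nu\zeta(1+O(1/\nu))$. The second formula follows because, by the Wronskian identity,
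\[
M(s)N(z)=zI_\nu(z)K_{\nu+1}(z)=\frac{\nu-zK_\nu'/K_\nu}{zI_\nu'/I_\nu-zK_\nu'/K_\nu}.\qedhere
\]
\end{proof}

Substitute $tz=\nu\sqrt s$ in Lemma \ref{lm:inv}. Adding a positive number to $w$ does not decrease $\re\sqrt w$. Hence on a line $\re\zeta=x>1$ we have $0<\re\sqrt s\leq x$, and \eqref{eq:growth} lets us use this line as the contour. We get
\begin{equation}\label{eq:T}
T=\frac{1}{2\pi\ii}\int_{x+\ii\R}H(s)Q(\zeta)\frac{\dd\zeta}{\zeta-1},\qquad H(s)=\frac{\prod_iM(b_is)}{M(s)},\qquad b_i=\frac{p_i}{t^2}.
\end{equation}
For $x\geq1$ and $0<b\leq1$ we write $s_0=x^2-1$ and
\begin{gather*}
\zeta_b=\sqrt{1-b+b\zeta^2},\qquad x_b=\sqrt{1-b+bx^2},\\
\omega_b=b\,\frac{1+x}{1+x_b},\qquad w_b=\frac{bx^2}{x_b^2},\qquad v_b=(1-b)w_b.
\end{gather*}
Note that $1\leq x_b\leq x$ and $\omega_b\leq w_b\leq1$. By Lemma \ref{lm:debye}, the function
\begin{equation}\label{eq:eta}
\delta\mapsto\eta(x_b\sqrt{1+\delta})-\eta(x_b)
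\end{equation}
is holomorphic and bounded by $C$ for $|\delta|\leq1/2$, and it is real for real $\delta$.

The following estimate is the key one. Its first term, with $\omega_b$, will cancel the denominator of $H$, and its second term will provide the decay.

\begin{lemma}\label{lm:factor}
Let $\zeta=x+\ii y$ with $x\geq1$, let $0<b\leq1$ and $\ell=\log\frac{|1+\zeta|}{1+x}$. Then
\[
\log\frac{|M(bs)|}{M(bs_0)}\leq-(\nu-C)\left(\omega_b+\frac{v_b}{40}\right)\ell.
\]
\end{lemma}
\begin{proof}
We can assume that $y=x\tau\geq0$. Write $\zeta_b=X+\ii Y$. The relations $XY=bxy$ and $X^2-Y^2=x_b^2-by^2$ give
\[
(X^2-bx^2)(X^2+by^2)=(1-b)X^2.
\]
In particular $\sqrt b\,x\leq X\leq x_b$ and $Y^2\leq by^2\leq1+Y^2$. Put $R=1+x$, $R_b=1+x_b$ and $g(y)=\psi(x_b)-\re\psi(\zeta_b)$. Then $g(0)=0$ and
\begin{equation}\label{eq:gprime}
g'(y)=\im\frac{b\zeta}{1+\zeta_b}=by\,\frac{1+X-bx^2/X}{(1+X)^2+Y^2}\geq\frac{by}{R_b^2+by^2}\left(1+\frac{(1-b)X}{X^2+by^2}\right).
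\end{equation}
Since $bx\leq\sqrt b\,x_b$, we have $R_b^2-bR^2=2(1-b)+2(x_b-bx)\geq(1-b)R_b$. Hence
\[
R_b^2+by^2\leq\frac{R_b^2}{R^2}(R^2+y^2)\left(1-\frac{1-b}{R_b}\cdot\frac{y^2}{R^2+y^2}\right).
\]
If $y\leq x$, then $\frac{X}{X^2+by^2}\geq\frac{1}{2R_b}$, and if $y\geq x$, then $\frac{y^2}{R^2+y^2}\geq\frac15$. In both cases
\[
g'(y)\geq\frac{bR^2}{R_b^2}\left(1+\frac{1-b}{5R_b}\right)\frac{y}{R^2+y^2}.
\]
The last fraction is $\dd\ell/\dd y$. The coefficient in front of it exceeds $\omega_b$ by
\[
\frac{bR^2}{R_b^2}(1-b)\left(\frac{x-1}{x+x_b}+\frac{1}{5R_b}\right)\geq\frac{v_b}{4}\left(\frac{x-1}{2x}+\frac{1}{10x}\right)\geq\frac{v_b}{40}.
\]
Thus $g\geq(\omega_b+v_b/40)\ell$. Directly from \eqref{eq:gprime} we also get
\[
g\geq\tfrac12\log(1+w_b\tau^2/4)\geq c\min(w_b\tau^2,1).
\]

Suppose that $X\geq1/10$. We have
\[
\log\frac{|M(bs)|}{M(bs_0)}=-\nu g+\re\big(\eta(\zeta_b)-\eta(x_b)\big).
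\]
The last term is at most $C$ by Lemma \ref{lm:debye}, because $x_b^2\leq1+X^2\leq101|\zeta_b|^2$. If $w_b\tau^2\leq1/100$, then \eqref{eq:eta} with $\delta=w_b(2\ii\tau-\tau^2)$ shows that it is $O(|\re\delta|+|\delta|^2)=O(w_b\tau^2)$. So it is always at most $Cg$, and the assertion follows.

Suppose now that $X<1/10$. We have $\re\sqrt{bs}\leq X$ and $|bs|\geq1-X^2+Y^2\geq0.99(1+Y^2)$. The bound $|J_\nu|\leq1$ on the positive axis and the Phragm\'en-Lindel\"of principle give $|I_\nu(z)|\leq e^{\re z}$ for $\re z\geq0$. Since $2e^{-0.9}/\sqrt{0.99}<0.9$, Stirling's formula yields
\[
|M(bs)|\leq0.9^\nu(1+Y^2)^{-\nu/2}.
\]
On the other hand, $\omega_b,v_b\leq bx^2<1/100$ and $\ell\leq\frac12\log(1+\tau^2)$, so
\[
\left(\omega_b+\frac{v_b}{40}\right)\ell\leq bx^2\log(1+\tau^2)\leq\frac{\log(1+100by^2)}{100}\leq\frac{\log(101(1+Y^2))}{100}.
\]
As $101^{-1/100}>0.9$ and $M(bs_0)\geq1$, the proof is complete.
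\end{proof}

Let us set
\[
r(\zeta)=\sum_ib_i\frac{1+\zeta}{1+\zeta_{b_i}},\qquad V=\nu\sum_iv_{b_i},
\]
so that $r(x)=\sum\omega_{b_i}$. For $\zeta=x(1+\ii\tau)$, Lemma \ref{lm:debye} gives $M(s_0)/|M(s)|\leq Ce^{(\nu+1/2)\ell}$. Summing the estimates of Lemma \ref{lm:factor} we therefore obtain
\begin{equation}\label{eq:decay}
\frac{|H(s)|}{H(s_0)}\leq C\exp\Big(-\Big[\frac{V}{80}-\nu|r(x)-1|-C\Big]\ell\Big),\qquad\ell\geq\frac18\log(1+\tau^2).
\end{equation}
This leads to a version of Lemma \ref{lm:fixed} which is uniform in the dimension.

\begin{lemma}\label{lm:large}
There is an absolute constant $\kappa_1\geq2$ such that $D>0$ whenever $\sum\sqrt{p_i}>t$ and $\nu(1-t^{-2})\geq\kappa_1$.
\end{lemma}
\begin{proof}
Note that $\nu\geq\kappa_1$. Let $F(\zeta)=\log H(\zeta^2-1)$. We have $F'(1)<0$ since $\sum b_i<1$, and $F(x)\to\infty$ as $x\to\infty$ since $\sum\sqrt{b_i}>1$. Choose $x>1$ with $F'(x)=0$ and put $B=1+V/\nu$.

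At most one $b_i$ exceeds $1/2$, so $\sum w_{b_i}\leq2B$. On the disc $|\zeta-x|\leq x/5$ we have $\zeta_b=x_b\sqrt{1+\delta}$ with $|\delta|\leq w_b/2$, so $\eta(\zeta_b)-\eta(x_b)=O(w_b)$ by \eqref{eq:eta}. Cauchy's estimate now gives
\begin{equation}\label{eq:Fprime}
xF'(\zeta)=\nu x\frac{\zeta}{1+\zeta}(r(\zeta)-1)+O(B),\qquad|\zeta-x|\leq x/10.
\end{equation}
Taking $\zeta=x$ we get
\begin{equation}\label{eq:r}
\nu x|r(x)-1|\leq CB.
\end{equation}

We first check that $V$ is large. Let $\varepsilon=s_0/x^2\in(0,1)$. We have
\[
r(x)-t^{-2}=\sum_i\frac{b_i(1-b_i)s_0}{(x+x_{b_i})(1+x_{b_i})}\leq\frac{\varepsilon V}{2\nu},
\]
so $\kappa_1\leq\varepsilon V/2+CB$ by \eqref{eq:r}. According as $x\leq2$ or $x>2$,
\begin{equation}\label{eq:cases}
V\leq4\nu\qquad\text{or}\qquad\varepsilon>3/4.
\end{equation}
Either way $B\leq5+2\varepsilon V$, and so $V\geq\varepsilon V\geq c\kappa_1-C$. By the choice of $\kappa_1$ we can thus make $\nu$, $V$, $\varepsilon V$ and $V/B$ as large as we wish.

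A direct computation gives
\[
r'(\zeta)=\sum_i\frac{b_i(1-b_i)(1+\zeta)}{\zeta_{b_i}(1+\zeta_{b_i})(\zeta+\zeta_{b_i})}.
\]
Hence $\nu x^2r'(x)\geq V/4$, and $\nu x^2|r'(\zeta)|\leq CV$ for $|\zeta-x|\leq x/10$. From \eqref{eq:Fprime}, \eqref{eq:r} and Cauchy's estimates we conclude that $\sigma^2=x^2F''(x)$ lies in $[cV,CV]$ and that $x^3F'''(\zeta)=O(V)$ for $|\zeta-x|\leq x/20$. Together with \eqref{eq:decay} and \eqref{eq:r}, this shows that Lemma \ref{lm:laplace} applies to $\Phi(\tau)=H(s)/H(s_0)$, $\zeta=x(1+\ii\tau)$.

We move the contour in \eqref{eq:D} as we did for \eqref{eq:T}. The integrand differs from that of \eqref{eq:T} by a positive multiple of $s^2h(\nu\sqrt s/t)$, and $s^2/(\zeta-1)=x^2(\varepsilon+2\ii\tau-\tau^2)(1+\zeta)$. So $D$ is a positive multiple of
\[
\int\Phi(\tau)A(\tau)(\varepsilon+2\ii\tau-\tau^2)\,\dd\tau,\qquad A(\tau)=Q(\zeta)\,\frac{1+\zeta}{1+x}\,\frac{h(\nu\sqrt s/t)}{h(\nu\sqrt{s_0}/t)}.
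\]
The denominators in $h$ are built from the factors $1+\gamma_kb_is=(1-\gamma_kb_i)+\gamma_kb_i\zeta^2$. By \eqref{eq:ratio} and Lemma \ref{lm:debye}, $A=1+O((|\tau|+\nu^{-1})(1+|\tau|)^5)$. By Lemma \ref{lm:laplace} the integral equals
\[
\frac{\sqrt{2\pi}}{\sigma}\left[\varepsilon+O\left(\frac{\varepsilon}{\sqrt V}+\frac{\varepsilon}{\nu}+\frac1V+\frac{1}{\nu\sqrt V}\right)\right].
\]
In view of \eqref{eq:cases} the last error term is $O(1/V+\varepsilon/\nu)$. Since $\nu$ and $\varepsilon V$ are large, $D>0$.
\end{proof}

We now fix $\kappa_0\geq8\kappa_1$ such that $\kappa_0\geq dt_d^2$ for all $d<8\kappa_1$. The last two lemmas concern the window
\[
t^2=1+\kappa/d,\qquad0\leq\kappa\leq\kappa_0.
\]
The first one rules out a dominant weight.

\begin{lemma}\label{lm:dominant}
There is an absolute constant $\varepsilon_0\in(0,1/2)$ such that for large $d$ and $t$ in the window, $\max p_i\geq1-\varepsilon_0$ implies $T(p)\leq\p{\|S_2\|>t}$.
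\end{lemma}
\begin{proof}
We can assume that all the $p_i$ are positive and $p_1=1-\varepsilon$ with $0<\varepsilon\leq\varepsilon_0$. Put $q_i=p_i/\varepsilon$, $W_k=\sum_{i=2}^k\sqrt{q_i}\xi_i$ and $B_k=\sum_{i=2}^kq_i$. By rotational invariance, the variables $\theta_k=\langle\xi_k,W_{k-1}\rangle/\|W_{k-1}\|$, $k\geq3$, are independent copies of $\theta$. We compare
\[
Z=\|W_m\|^2-1=2\sum_{k\geq3}\sqrt{q_k}\|W_{k-1}\|\theta_k\qquad\text{with}\qquad Z'=2\sum_{k\geq3}\sqrt{q_kB_{k-1}}\,\theta_k.
\]
Both have mean $0$ and variance $\sigma^2=\frac4d\sum q_kB_{k-1}\leq2/d$. The variable $Z'$ is symmetric and $\E Z'^4\leq3\sigma^4$. By scaling, $\E(\|W_k\|-\sqrt{B_k})^2\leq\operatorname{Var}(\|W_k\|^2)/B_k\leq2B_k/d$, whence $\|Z-Z'\|_2\leq\sigma\sqrt{2/d}$. For $\chi=\min(Z^2,1)$ it follows that
\[
\|\chi\|_2\leq\|Z'^2\|_2+2\|Z-Z'\|_2\leq\frac{C\sigma}{\sqrt d},\qquad\sqrt{\E\chi}\geq\sqrt{\sigma^2-3\sigma^4}-\|Z-Z'\|_2\geq\frac{\sigma}{\sqrt2}.
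\]
Thus $U=Z-\chi/4$ satisfies $\E U\leq-\sigma^2/8$ and $\|U-Z'\|_2\leq C\sigma/\sqrt d$. Considering $|Z|\leq1$ and $Z>1$ separately, we also see that $Z/\sqrt{1+Z}\leq U$.

The density of $\theta$ is $f(x)=f_0(1-x^2)_+^{(d-3)/2}$, so
\[
0\leq f_0-f(x)\leq f_0\min(1,dx^2/2)\leq f_0\sqrt d\,|x|.
\]
Hence $\p{\theta>-x}=\frac12+f_0x-R(x)$, where $R$ is odd and $|R'(x)|\leq f_0\sqrt d\,|x|$. For $S=\sum\sqrt{p_i}\xi_i$ we can write, with $\theta$ independent of $Z$,
\[
\|S\|^2-1=2\sqrt{\varepsilon(1-\varepsilon)(1+Z)}\left(\theta+\frac{\lambda Z}{\sqrt{1+Z}}\right),\qquad\lambda=\frac12\sqrt{\frac{\varepsilon}{1-\varepsilon}}.
\]
Since $\E R(\lambda Z')=0$, for small $\varepsilon_0$ we get
\begin{align*}
\p{\|S\|>1}&\leq\tfrac12+f_0\lambda\E U+f_0\sqrt d\,\lambda^2\|U-Z'\|_2(\|U\|_2+\|Z'\|_2)\\
&\leq\tfrac12-f_0\sigma^2(\lambda/8-C\lambda^2)\leq\tfrac12.
\end{align*}

By Chebyshev's inequality, $|Z|\leq2/\sqrt d$ with probability at least $1/2$. Given such $Z$, the event $1<\|S\|\leq t$ says that $\theta$ lies in a certain interval. For small $\varepsilon_0$ this interval has length at least $4\kappa/d$, and its left endpoint has modulus at most $1/(2\sqrt d)$. For large $d$ its initial part of length $4\kappa/d$ lies in $[-1/\sqrt d,1/\sqrt d]$, where $f\geq f_0/2$. So $\p{1<\|S\|\leq t}\geq f_0\kappa/d$, and
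\[
T(p)\leq\tfrac12-f_0\kappa/d\leq\p{\theta>\kappa/d}=\p{\|S_2\|>t}.\qedhere
\]
\end{proof}

Let $T_*$ and $H_*$ correspond to $p=(\frac12,\frac12)$. As $H(0)=H_*(0)=1$, the pole in \eqref{eq:T} disappears from the difference $T-T_*$ and we can take $x=1$:
\begin{equation}\label{eq:diff}
T=T_*+\frac{1}{2\pi\ii}\int_\R\big(H(s)-H_*(s)\big)Q(1+\ii\tau)\frac{\dd\tau}{\tau},\qquad s=2\ii\tau-\tau^2.
\end{equation}
We shall follow $T$ along two families with a parameter $\rho$, denoting $\partial_\rho$ by a dot.
\begin{itemize}
\item[(i)] All the $p_i$ lie in $(0,1-\varepsilon_0/2)$, only $p_1>p_2$ vary, with a fixed sum, and $\rho=p_1p_2$. We let $e_2,e_3$ be the elementary symmetric polynomials of $p$ of degrees $2$ and $3$.
\item[(ii)] There are, formally, $1/\rho$ weights equal to $\rho\in[0,1/2]$. That is, we define $T$ by \eqref{eq:diff} with $\log H(s)=\rho^{-1}\log M(\rho s/t^2)-\log M(s)$, extended by continuity to $\rho=0$. We let $e_2=(1-\rho)/2$ and $e_3=(1-\rho)(1-2\rho)/6$.
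\end{itemize}
In the second family $T(1/n)=\p{\|S_n\|>t}$ for $n\geq2$, and $T(0)=\mathbb P(\|G\|>t\sqrt d)$ by Lemma \ref{lm:inv}.

\begin{lemma}\label{lm:window}
Let $\Psi=\kappa e_2^{-1/2}+2e_3e_2^{-3/2}$. Uniformly in the window and in both families,
\[
\dot T=-\frac{\dot\Psi}{4\sqrt{\pi\nu}}+O(1/\nu),\qquad\ddot T=-\frac{\ddot\Psi}{4\sqrt{\pi\nu}}+O(1/\nu).
\]
Moreover, in family \emph{(ii)} the derivative $\dot T(0)$ is a positive multiple of $2-\kappa$.
\end{lemma}
\begin{proof}
Put $\beta=t^{-2}$, $\tau=2u/\sqrt\nu$, $\Lambda=\log H$ and $\sigma_j=\sum_k\gamma_k^j$. Note that $\sigma_j\leq\sigma_1=\nu^2/(2d)\leq\nu$. For $x=1$ we have $r(1)=\beta=1+O(1/\nu)$ and $V\geq c\nu$, so \eqref{eq:decay} gives
\[
|H|\leq C(1+u^2/\nu)^{-c\nu}.
\]
This includes family (ii), where we multiply the estimate of Lemma \ref{lm:factor} by $1/\rho$. Up to terms independent of $\rho$, the function $\Lambda$ equals
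\[
\sum_k\log\big(1+(p_1+p_2)\beta\gamma_ks+\rho(\beta\gamma_ks)^2\big)\qquad\text{or}\qquad\sum_k\int_0^1\frac{\beta\gamma_ks}{1+v\rho\beta\gamma_ks}\,\dd v,
\]
respectively. By \eqref{eq:ratio}, $|1+\gamma s|^{-1}\leq(1+|\tau|)^2$ for $0\leq\gamma<1$, so $\dot\Lambda$ and $\ddot\Lambda$ are $O(u^2(1+|u|)^C)$. We can therefore differentiate \eqref{eq:diff} twice under the integral sign. In the resulting integrals, replacing $Q$ with $1$ and discarding $|u|>\nu^{1/10}$ costs $O(1/\nu)$.

For $|u|\leq\nu^{1/10}$ we use the series
\[
\Lambda=\sum_{j\geq1}\frac{(-1)^j}{j}\sigma_j(1-\beta^jP_j)s^j,\qquad s=\frac{4\ii u}{\sqrt\nu}-\frac{4u^2}{\nu},
\]
where $P_j=\sum p_i^j$ in (i) and $P_j=\rho^{j-1}$ in (ii). Each $P_j$ is a polynomial in $\rho$ bounded by $C^j$ on the complex unit disc, so $\dot P_j,\ddot P_j=O(C^j)$. We have
\[
P_1=1,\qquad1-P_2=2e_2\geq c,\qquad1-P_3=3(e_2-e_3),\qquad1-\beta=\frac{\kappa}{2\nu}+O(\nu^{-2}).
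\]
Since $\psi(\sqrt{1+s})=s/4-s^2/32+s^3/96-\ldots$, Lemma \ref{lm:debye} and Cauchy's estimates show that $\sigma_1,\sigma_2,\sigma_3$ equal $\nu/4,\nu/16,\nu/32$ up to $O(1)$. Substituting these values we find
\[
\Lambda=-e_2u^2-\frac{\ii}{\sqrt\nu}\left(\frac{\kappa u}{2}+2e_3u^3\right)+O\left(\frac{|u|+u^4}{\nu}\right),
\]
and consequently
\[
H=e^{-e_2u^2}\left[1-\frac{\ii}{\sqrt\nu}\left(\frac{\kappa u}{2}+2e_3u^3\right)+O\left(\frac{|u|(1+|u|)^C}{\nu}\right)\right].
\]
In both formulae the first two $\rho$-derivatives of the error obey the same bound. The $\rho$-derivatives of $e^{-e_2u^2}$ are even in $u$ and vanish at $0$, so they integrate to zero against $\dd u/u$. The expansions of $\dot T$ and $\ddot T$ now follow from
\[
\frac{1}{2\pi}\int_\R e^{-e_2u^2}\left(\frac\kappa2+2e_3u^2\right)\dd u=\frac{\Psi}{4\sqrt\pi}.
\]

Finally, in family (ii) at $\rho=0$ we have $H=e^{\sigma_1\beta s}/M(s)$ and $\dot H=-\frac12\sigma_2\beta^2s^2H$. Comparing with the Gaussian formula of Lemma \ref{lm:inv}, differentiated twice in $v$, we get the exact identity
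\[
\dot T(0)=-\frac{\sigma_2}{2\sigma_1^2}\,\frac{\partial^2}{\partial v^2}\p{v\|G\|^2>d+\kappa}\Big|_{v=1}.
\]
The first derivative of this probability is a positive multiple of $v^{-d/2-1}e^{-(d+\kappa)/(2v)}$, whose logarithmic derivative at $v=1$ is $(\kappa-2)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
If $m\leq t^2$, then $T$ vanishes identically, so let $m>t^2$. Since $t>1$, the norm of the sum has no atom at $t$, and $T$ is continuous on the closed simplex. By the Schur-Ostrowski criterion (see \cite[Ch.~3]{MO}) it is enough to check that $(p_1-p_2)(\partial_1-\partial_2)T\leq0$ in its interior. If $\sum\sqrt{p_i}\leq t$, then $T(p)=0$ is a minimum and the derivative vanishes. Otherwise we need $D\geq0$. For $d<8\kappa_1$ we have $t\geq t_d$ and Lemma \ref{lm:fixed} applies. For $d\geq8\kappa_1$,
\[
\nu(1-t^{-2})\geq\frac d4\cdot\frac{\kappa_0}{d+\kappa_0}\geq\frac18\min(d,\kappa_0)\geq\kappa_1,
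\]
and Lemma \ref{lm:large} applies.

Schur-concavity gives the first inequality in \eqref{eq:main} and shows that $\p{\|S_m\|>t}$ is nondecreasing in $m$. The second inequality then follows from the central limit theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $t<1$ both parts follow from $\p{\|S_1\|>t}=1$, and for $t^2\geq1+\kappa_0/d$ from Theorem \ref{thm:schur}. So let $t$ be in the window.

(a) Let $m\geq2$. The function $T$ is continuous on the compact set $\{\max p_i\leq1-\varepsilon_0\}$, which contains $(\frac12,\frac12,0,\ldots,0)$. By Lemma \ref{lm:dominant}, its maximiser $p$ on this set maximises $T$ on the whole simplex. Discard the zero coordinates of $p$. If two remain, then $T(p)=\p{2\sqrt{p_1p_2}\,\theta>\kappa/d}\leq\p{\|S_2\|>t}$ and we are done.

Suppose that at least three remain and that they are not all equal. Let $p_1$ be the largest and $p_2$ the smallest. Then $q=1-p_1-p_2\geq(1-p_1)/2\geq\varepsilon_0/2$. In family (i) we have $\dot e_2=1$ and $\dot e_3=q$, so $\Psi=(\kappa+2q)e_2^{-1/2}+\mathrm{const}\cdot e_2^{-3/2}$. It follows that
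\[
e_2\ddot\Psi+\tfrac52\dot\Psi=-\tfrac12(\kappa+2q)e_2^{-3/2}\leq-\varepsilon_0/2.
\]
By Lemma \ref{lm:window}, $e_2\ddot T+\frac52\dot T>0$ once $d$ is large enough. This is impossible at a maximum, where $\dot T=0$ and $\ddot T\leq0$. Hence the nonzero coordinates of $p$ are equal.

(b) We use family (ii). If $\kappa<2$, then $\dot T(0)>0$, so $T(1/n)>T(0)$ for large $n$ and the second inequality in \eqref{eq:main} fails. Let $\kappa\geq2$. We have
\[
\Psi=\sqrt2\left[\left(\kappa-\tfrac23\right)(1-\rho)^{-1/2}+\tfrac43(1-\rho)^{1/2}\right],
\]
so
\[
\ddot\Psi=\sqrt2\,(1-\rho)^{-5/2}\left(\frac{3\kappa}{4}-\frac12-\frac{1-\rho}{3}\right)\geq\frac23.
\]
By Lemma \ref{lm:window}, for large $d$ the function $T$ is concave on $[0,1/2]$ and $\dot T(0)\leq0$. It is therefore nonincreasing. Since also $\p{\|S_1\|>t}=0$, the sequence $\p{\|S_n\|>t}$ is nondecreasing and bounded by the Gaussian tail $T(0)$. Combined with (a), this gives \eqref{eq:main}.
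\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We condition on the radii, as in \cite{NT}. The vector $X_i$ is distributed as $R_i\xi_i$, with $R_i\in[0,1]$ and all these variables independent. Given the $R_i$, we have $\sum a_iR_i\xi_i=\lambda\sum a_i'\xi_i$ for some $\lambda\in[0,1]$ and a unit vector $a'\in\R^m$. So the conditional tail is at most $\p{\|\sum a_i'\xi_i\|>t}$. The upper bounds for this probability do not depend on $a'$, and we finish by averaging over the $R_i$.
\end{proof}

\end{document}
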